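\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FDR}{\mathrm{FDR}_0}
\numberwithin{equation}{section}

\title{The Simes Inequality for Exponentially Many\\ Correlated Gaussian Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the Benjamini--Hochberg procedure is applied at level $q$ to $p$ two-sided Gaussian tests and that every null hypothesis is true. The Simes conjecture for this model says that the probability of a discovery is at most $q$, whatever the correlations. We prove this inequality, with constant one and no remainder, for all sufficiently small $q$, all $p\le\exp(q^{-c})$, and every correlation matrix whose off-diagonal entries are at most $1-q^{c}$ in magnitude. Here $c>0$ is an absolute constant. Larger correlations are also allowed, provided that the near-duplicate tests do not form isolated clumps. The matrix may be dense and singular, with strong factors and arbitrary signs. In this range the nominal level is attained only under independence. As a consequence, the Hochberg and Hommel procedures are valid in this range, and so are simultaneous bounds on the false discoveries of any variable selection rule in the linear model. The proof shows that positive correlations make the test conservative by an amount that dominates the effect of the negative ones. The conjecture for all levels and all dimensions remains open.
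\end{abstract}

{\bf Keywords.} False discovery rate, Simes inequality, Benjamini--Hochberg procedure, correlated designs, Gaussian isoperimetry.

\section{Introduction}

\subsection{The global null problem}

Let $Z\sim N(0,\Sigma)$, where $\Sigma$ is a $p\times p$ correlation matrix, and let $|Z|_{(1)}\ge\dots\ge|Z|_{(p)}$ be the sorted magnitudes. The Benjamini--Hochberg procedure (BHq) \cite{BH} compares them with the critical values
\[
\lambda_k=\Phi^{-1}\Big(1-\frac{kq}{2p}\Big).
\]
Since every discovery is false, its false discovery rate is
\[
\FDR(\Sigma)=\P\big(|Z|_{(k)}\ge\lambda_k\text{ for some }1\le k\le p\big).
\]
This is also the size of the Simes test. Simes \cite{Simes} proved that $\FDR(I)=q$, and his simulations suggested that
\begin{equation}\label{eq:simes}
\FDR(\Sigma)\le q
\end{equation}
for correlated statistics. Whether \eqref{eq:simes} holds for every $\Sigma$ is still unknown \cite{Zhang,Wei}.

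The question arises as soon as one leaves orthogonal designs. Bogdan, van den Berg, Su and Cand\`es \cite{SLOPE} built the sorted $\ell_1$ estimator SLOPE from the sequence $\lambda_k$ and proved that it controls the FDR for orthogonal designs. For other designs they identified control under the global null as the first requirement, and asked what positive results are possible. In the model $y=X\beta+\text{noise}$, with unit-norm columns, standard normal errors and $\beta=0$, the scores $X'y$ have correlation matrix $X'X$. This matrix is typically dense, has entries of both signs, and is singular when $p>n$. Thus \eqref{eq:simes} asks whether the sequence $\lambda_k$ is correctly calibrated for such designs.

\subsection{An exact inequality}

We call $\Sigma$ \emph{$\delta$-spread} if, for every $i$,
\begin{equation}\label{eq:spread}
\#\{j\ne i:\ |\Sigma_{ij}|>1-\delta\}\le\frac1\delta\,
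\#\Big\{j\ne i:\ 1-\frac1{\log(2p/q)}\le|\Sigma_{ij}|\le1-\delta\Big\}.
\end{equation}
Every matrix with $\max_{i\ne j}|\Sigma_{ij}|\le1-\delta$ is $\delta$-spread, because the left side is zero. The condition also lets a test have near-duplicates if it has proportionately many neighbors that are slightly less correlated with it.

\begin{theorem}\label{thm:main}
There are absolute constants $c,q_0>0$ with the following property. Let $0<q\le q_0$ and $2\le p\le\exp(q^{-c})$, and let $\Sigma$ be a correlation matrix, possibly singular, that is $\delta$-spread for some $\delta\in[q^c,1)$. Then
\[
\FDR(\Sigma)\le q-\frac{q^3}{p^2}\sum_{i\ne j}\Sigma_{ij}^2 .
\]
In particular \eqref{eq:simes} holds, with equality only for $\Sigma=I$.
\end{theorem}

For correlations bounded away from $\pm1$, the level therefore only has to be below a negative power of $\log p$. The theorem covers every design of coherence at most $1-q^c$, whatever the number of observations. It also covers factor models with any number of factors and loadings of any sign, subject to the same bound on the correlations, and all pairwise comparisons in a balanced layout with known variance.

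\subsection{Connection with variable selection}

The Simes inequality also gives guarantees when signals are present. The deductions are standard \cite{Hochberg,Hommel,GS}; Theorem~\ref{thm:main} supplies their hypothesis.

\begin{corollary}\label{cor}
Let $q$ and $p$ be as in Theorem~\ref{thm:main}. Observe $\tilde y\sim N(\mu,\Sigma)$, where $\mu$ is arbitrary and $\Sigma$ is a correlation matrix with $\max_{i\ne j}|\Sigma_{ij}|\le1-q^c$. Then the two-sided Hochberg and Hommel procedures control the familywise error rate at level $q$. Moreover, with probability at least $1-q$, simultaneously for all $\mathcal A\subset\{1,\dots,p\}$,
\begin{equation}\label{eq:posthoc}
\#\{i\in\mathcal A:\mu_i=0\}\le\min_{1\le k\le p}\Big(k-1+\#\{i\in\mathcal A:|\tilde y_i|<\lambda_k\}\Big).
\end{equation}
\end{corollary}

\begin{proof}
The assumption passes to principal submatrices. Hence the Simes test applied to the true nulls accepts with probability at least $1-q$; this is trivial if there are fewer than two. On that event, closed testing with Simes tests rejects no true null. This is Hommel's procedure, and its rejections contain Hochberg's. On the same event, for each $k$, fewer than $k$ true nulls have $|\tilde y_i|\ge\lambda_k$. This gives \eqref{eq:posthoc}.
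\end{proof}

In a full-rank linear model with known noise level, take $\tilde y$ to be the standardized least-squares estimate. Then \eqref{eq:posthoc} bounds the false discoveries of SLOPE, the lasso or any other rule, however it is tuned to the data.

\subsection{Connection with earlier work}

Under arbitrary dependence the size of the Simes test can be as large as $q\sum_{k\le p}1/k$ \cite{Hommel83}. The classical proofs of \eqref{eq:simes} assume total positivity \cite{Sarkar} or positive regression dependence \cite{BY}. The magnitudes of a Gaussian vector need not have either property. Indeed, Dobriban \cite{Dobriban} showed that two-sided BHq can exceed its level when signals are present, and Lei \cite{Lei} showed that it can do so by an unbounded factor. The one-sided analogue of \eqref{eq:simes} already fails for two negatively correlated tests \cite{SC}.

The closest results are recent. Zhang \cite{Zhang} proved that for each fixed $p$ there is a level below which \eqref{eq:simes} holds for every $\Sigma$. That paper treats growing dimension under sparsity or block conditions, and dimension three at levels near $0.05$. Wei \cite{Wei} proved $\FDR(\Sigma)\le eq$ for all $p$, $q$ and $\Sigma$, and proved \eqref{eq:simes} in a neighborhood of the identity in each fixed dimension. Theorem~\ref{thm:main} gives the exact inequality in exponentially high dimension without sparsity, block, sign or eigenvalue conditions. It does not contain Zhang's fixed-dimensional theorem, which also allows isolated clumps of near-duplicates.

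Our starting identity is the leave-one-out formula used in \cite{BY,SLOPE}. We then regress all statistics on one of them, as is done in \cite{FL,LW}. The two geometric tools are the Gaussian isoperimetric inequality \cite{Borell,ST} and Nazarov's argument for the surface measure of a polyhedron \cite{Nazarov}.

\subsection{Contributions and outline}

Since \eqref{eq:simes} is an equality under independence, it is not enough to show that error terms are small. Each must be small \emph{relative to the amount by which the test is conservative}. We obtain such bounds by separating, for each test, the neighbors that are positively correlated with it from the remaining tests. The neighbors alone lower the rejection probability by a deficit $D\ge0$. The main new estimate is that $D$ controls the exceedances of the neighbors at every threshold. The remaining tests are paired with their negatives, which cancels their effect to first order and leaves a further deficit proportional to the squared correlations.

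Section~\ref{sec:main} derives the theorem from three lemmas. Section~\ref{sec:near} proves the estimate on neighbors, and Section~\ref{sec:joint} uses it to bound joint exceedances. Section~\ref{sec:key} proves the three lemmas, and Section~\ref{sec:disc} describes what remains open.

\section{FDR Control Under the Global Null}\label{sec:main}

\subsection{Preliminaries}

Write $\Psi=1-\Phi$, $\phi=\Phi'$ and $w=q/(2p)$. Put $\lambda_k=\Psi^{-1}(kw)$ for real $k\in(0,1/w)$, and $z=\lambda_1$. We use without comment the bounds $t\Psi(t)\le\phi(t)\le(t_++1)\Psi(t)$ and their consequence
\[
e^{t(t'-t)}\le\Psi(t)/\Psi(t')\le e^{(t'+1)(t'-t)},\qquad t\le t',\quad t'\ge0.
\]
We also use that a centered normal law with variance at most one has density at most $\phi(t)$ on $[t,\infty)$ when $t\ge1$.

Let $A$ be a large constant, take $c=1/(2A^4)$, and set
\[
L=q^{-1/A^4},\qquad K=\lceil L^A\rceil,\qquad M=L^{A^2},\qquad T=L^{A^3},\qquad \eta=\frac{\log M}{z^2}.
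\]
The letter $C$ denotes absolute constants that do not depend on $A$ and may change from line to line. We choose $A$ large in terms of these constants, and then $q_0$ so small that $L$ is as large as required. Thus
\[
L^C\le K^{0.01},\qquad K^C\le M^{0.01},\qquad M^C\le T^{0.01},\qquad T^C\le q^{-0.01}.
\]
The assumptions give $\log p\le\sqrt L$ and $1/\delta\le\sqrt L$. It follows that
\begin{equation}\label{eq:sizes}
\begin{gathered}
A\log T\le\log(1/w)\le z^2\le2\log(1/w)\le L/50,\\
1/L\le\eta\le A^{-2},\qquad \lambda_K\ge0.99z,\qquad \Psi(10z)\le w^{50}.
\end{gathered}
\end{equation}
Call a real $k$ \emph{admissible} if $k\ge1$ and $kw\le\sqrt q$. For such $k$ we have $1\le\lambda_k\le z$ and $e^{-\lambda_k^2/2}\le Lkw/2$.

We work with the $2p$ signed indices $\mathcal I=\{\pm1,\dots,\pm p\}$, setting $Z_{-a}=-Z_a$. Write $Z_a=\langle\theta_a,g\rangle$ with unit vectors $\theta_a$ and a standard Gaussian vector $g$. Let $\rho_{ab}=\langle\theta_a,\theta_b\rangle$, and split $\mathcal I_a=\mathcal I\setminus\{\pm a\}$ into the \emph{neighbors} of $a$ and the \emph{far} indices:
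\[
\cN_a=\{b\in\mathcal I_a:\rho_{ab}\ge\eta\},\qquad \cF_a=\{b\in\mathcal I_a:\rho_{ab}<\eta\}.
\]
An ordered pair $(a,b)$ with $b\in\cF_a$ is \emph{weak} if $|\rho_{ab}|<\eta$ and \emph{opposed} if $\rho_{ab}\le-\eta$. For $B\subset\mathcal I$, let $N_B(t)=\#\{b\in B:Z_b\ge t\}$.

We use \eqref{eq:spread} only through the following consequence:
\begin{equation}\label{eq:spread2}
\#\{b\in\mathcal I_a:\rho_{ab}>1-1/L\}\le\sqrt L\;\#\{b\in\mathcal I_a:1-3/z^2\le\rho_{ab}\le1-1/L\}.
\end{equation}
Since $1/\log(1/w)\le2/z^2$, the bound \eqref{eq:spread2} also holds for $(1-t)\Sigma+tI$ when $t>0$ is small. The function $\FDR$ is continuous in $\Sigma$, because the boundary of the rejection region has probability zero. We may therefore assume that $\Sigma$ is nonsingular and satisfies \eqref{eq:spread2}.

For fixed $a$, write $Z_b=\rho_{ab}Z_a+Y_b$. The vector $Y$ is independent of $Z_a$, and $Y_b$ has standard deviation $\sigma_b=(1-\rho_{ab}^2)^{1/2}$. We write $\P_s$ and $\E_s$ for conditioning on $Z_a=s$, and we couple different values of $s$ by holding $Y$ fixed. Raising $s$ by $\Delta$ then raises every neighbor by at least $\eta\Delta$. Let $f_b(\cdot\mid s)$ be the density of $Z_b$ under $\P_s$. Its explicit formula gives
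\begin{equation}\label{eq:weakdensity}
M^{-C}\le f_b(t\mid s)/\phi(t)\le M^C\qquad\text{if $(a,b)$ is weak and }|s|,|t|\le10z.
\end{equation}
Finally, the Gaussian tail bound for $Z_a+Z_b$ gives, for admissible $k$ and $b\in\mathcal I_a$,
\begin{equation}\label{eq:pair}
\P(Z_a\ge\lambda_k,\ Z_b\ge\lambda_k)\le e^{-\lambda_k^2/(1+\rho_{ab})}\le(Lkw)^2e^{\rho_{ab}\lambda_k^2}.
\end{equation}

\subsection{Two deficits}

Define three integers, each at least one, by
\begin{align*}
R_a&=\max\{1\le k\le p:\ N_{\mathcal I_a}(\lambda_k)\ge k-1\},\\
U_a&=\max\{1\le k\le p:\ N_{\cN_a}(\lambda_k)\ge k-1\},\\
V_a&=\max\{1\le k\le K\wedge p:\ N_{\cF_a}(\lambda_k)\ge k-1\}.
\end{align*}
Then $U_a,V_a\le R_a$. BHq rejects test $|a|$ with the sign of $a$ exactly when $Z_a\ge\lambda_{R_a}$, and in that case it makes $R_a$ rejections. Hence
\begin{equation}\label{eq:loo}
\FDR(\Sigma)=w\sum_{a\in\mathcal I}\E\,G(R_a,Z_a),\qquad G(k,s)=\frac{\one\{s\ge\lambda_k\}}{kw}.
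\end{equation}
Note that $\E\,G(k,Z_a)=1$ for deterministic $k$, and that $w|\mathcal I|=q$.

Let $J$ be $U_a$ or $V_a$, and put $h_k(s)=\P_s(J\ge k)$. This function has bounded variation. Write $G(J,s)=G(1,s)-\sum_{k=2}^J[G(k-1,s)-G(k,s)]$ and integrate by parts. This gives
\begin{equation}\label{eq:parts}
1-\E\,G(J,Z_a)=\sum_{k=2}^p\int\omega_k(s)\,dh_k(s),
\end{equation}
where
\begin{equation}\label{eq:omega}
\omega_k(s)=\int_s^\infty[G(k-1,t)-G(k,t)]\phi(t)\,dt=\min\Big\{1-x,\frac{x}{k-1}\Big\}_+,\qquad x=\frac{\Psi(s)}{kw}.
\end{equation}
Since $U_a$ is nondecreasing in $s$, we have $d_a:=1-\E\,G(U_a,Z_a)\ge0$. Set
\[
D=w\sum_ad_a,\qquad D'=w\sum_a\big(1-\E\,G(V_a,Z_a)\big),
\]
and
\[
S=w^2\sum_a\sum_{b\in\mathcal I_a}\rho_{ab}^2=\frac{q^2}{p^2}\sum_{i\ne j}\Sigma_{ij}^2,\qquad S_0=w^2\sum_{(a,b)\text{ weak}}\rho_{ab}^2.
\]
There are at most $L^2S/w^2$ opposed pairs. We call a quantity \emph{negligible} if it is at most $C\mathcal E$, where
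\[
\mathcal E=K^{-1/3}(D+S)+w^{42}.
\]

\subsection{Proof of Theorem \ref{thm:main}}

The theorem rests on three lemmas, which are proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:split}
$q-\FDR(\Sigma)\ge D+D'-C\mathcal E$.
\end{lemma}

\begin{lemma}\label{lem:far}
$D'\ge S_0/C-C\mathcal E$.
\end{lemma}

\begin{lemma}\label{lem:count}
$S\le S_0+L^CD+C\mathcal E$.
\end{lemma}

Together they give $q-\FDR(\Sigma)\ge L^{-C}(D+S)-C\mathcal E$. By the choice of parameters, and because $D\ge0$,
\begin{equation}\label{eq:almost}
q-\FDR(\Sigma)\ge3qS-w^{40}.
\end{equation}
Now $S=4w^2\|\Sigma-I\|_F^2$. If $\|\Sigma-I\|_F\ge w^{10}$, the right side of \eqref{eq:almost} is at least $2qS$, which proves the theorem in this case.

If $\|\Sigma-I\|_F\le w^{10}$, a Taylor expansion (Appendix~\ref{app:taylor}) gives
\begin{equation}\label{eq:taylor}
|q-\FDR(\Sigma)-\kappa S|\le Cw^5S,
\end{equation}
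where $\kappa$ depends only on $p$ and $q$. A correlation matrix with $\|\Sigma-I\|_F=w^{10}$ is $\frac12$-spread, so the first case applies to it. Comparing with \eqref{eq:taylor} gives $\kappa\ge2q-Cw^5$. Hence $q-\FDR(\Sigma)\ge qS$ in the second case as well. \qed

\section{The Deficit Controls the Neighbors}\label{sec:near}

Throughout this section $a$ is fixed, and we abbreviate $\cN=\cN_a$ and $U=U_a$. For admissible $k$, we measure the exceedances of the neighbors by
\[
H_{a,k}=1-\exp\big(-N_{\cN_a}(\lambda_k)/k\big)\ \ge\ \tfrac12\min\{1,N_{\cN_a}(\lambda_k)/k\}.
\]
A \emph{$k$-sample} of a set retains each element with probability $1-e^{-1/k}$, independently of the other elements and of $Z$. Thus $H_{a,k}$ is the probability, given $Z$, that a $k$-sample of $\cN$ contains an index $b$ with $Z_b\ge\lambda_k$. The following two Gaussian facts are proved in Appendix~\ref{app:gauss}.

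\begin{lemma}\label{lem:gauss}
\textup{(i)} Let $\pi(s)$ be the $\P_s$-probability of an increasing event determined by $(Z_b)_{b\in\cN}$. Then
\[
\pi(s+1/z)-\pi(s)\ge C^{-1}L^{-3/2}\min\{\pi(s),1-\pi(s)\}.
\]
\textup{(ii)} For admissible $k$ and $s\ge z$, we have $\E_sH_{a,k}\le Ce^{0.6z(s-z)}\,\E_zH_{a,k}$.
\end{lemma}

\subsection{Rejections caused by neighbors}

The next lemma is the only place where \eqref{eq:spread2} is used.

\begin{lemma}\label{lem:margin}
$\P_{z+1/z}(U\ge2)\le L^Cd_a$.
\end{lemma}

\begin{proof}
For integers $2\le k\le3p$, put $h_k(s)=\P_s(U\ge k)$, which is zero if $k>p$, and set
\[
s_k=\lambda_k+1/L,\qquad s_k'=\lambda_{k/20},\qquad e_k=h_k(s_k')-h_k(s_k).
\]
We have $s_k'\ge s_k+1/z$, and $\omega_k\ge1/(20Lk)$ on $[s_k,s_k']$. So \eqref{eq:parts} and Lemma~\ref{lem:gauss}(i) give
\begin{equation}\label{eq:ek}
\sum_k\frac{e_k}k\le20Ld_a,\qquad \min\{h_k(s_k),1-h_k(s_k)\}\le L^Ce_k.
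\end{equation}
If $h_2(s_2)<1/2$, then $h_2(z+1/z)\le h_2(s_2')\le L^Ce_2\le L^Cd_a$, as required. Otherwise we show that $d_a\ge L^{-C}$. The idea is that a small deficit would force the number of exceeding neighbors to stay nearly constant as $s$ grows, which isoperimetry rules out.

The sequence $h_k(s_k)$ is nonincreasing. Let $k_*\ge2$ be the last index at which it is at least $1/2$. Averaging in the first part of \eqref{eq:ek}, we find integers
\[
k_1\in[(1-L^{-3})k_*,k_*],\qquad k_2\in[k_*,(1+L^{-3})k_*]
\]
with $e_{k_1}+e_{k_2+1}\le L^Cd_a$. Note that $k_1\ge2$. Put $s=s_{k_1}$. Since $k_2+1\le2k_1$, we have $s+1/z\le\lambda_{k_1/10}\le s'_{k_2+1}$. By the second part of \eqref{eq:ek}, outside an event of probability $\xi\le L^Cd_a$ we have $U\ge k_1$ at $s$ and $U\le k_2$ at $s+1/z$. Outside this event,
\begin{equation}\label{eq:stuck}
k_1-1\le N_\cN(\lambda_{k_2})\le k_2-1\qquad\text{both at $s$ and at $s+1/z$.}
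\end{equation}
We may assume $\xi\le1/2$.

Let $\cN^\circ=\{b\in\cN:\rho_{ab}\le1-1/L\}$, and let $\Pi$ be a $k_2$-sample of $\cN^\circ$. For $B\subset\cN^\circ$, put $\pi_B=\P_s(N_B(\lambda_{k_2})\ge1)$. We claim that
\begin{equation}\label{eq:mass}
\E\,\pi_\Pi=\E_s\big[1-\exp(-N_{\cN^\circ}(\lambda_{k_2})/k_2)\big]\ge C^{-1}L^{-1/2}.
\end{equation}
If $|\cN\setminus\cN^\circ|\le k_2/6$, this follows from \eqref{eq:stuck}, because $k_1-1\ge k_2/3$. Otherwise \eqref{eq:spread2} provides at least $k_2/(6\sqrt L)$ indices in $\cN^\circ$ with $\rho_{ab}\ge1-3/z^2$. As $s\ge\lambda_{k_2}$, each exceeds $\lambda_{k_2}$ with $\P_s$-probability at least $\Psi(\sqrt3)$. Keep $k_2$ of them if there are more, and use $1-e^{-x}\ge x/2$ on $[0,1]$. This proves \eqref{eq:mass}.

We have $s-\lambda_{k_2}\le2/L$, and $\sigma_b\ge L^{-1/2}$ on $\cN^\circ$. Hence $\pi_{\{b\}}\le0.6$ for every $b\in\cN^\circ$. Adding elements one at a time, we find $B\subset\Pi$ with $\min\{\pi_\Pi,0.2\}\le\pi_B\le0.8$. Apply Lemma~\ref{lem:gauss}(i) to the event $N_B(\lambda_{k_2})\ge1$, average over $\Pi$, and use \eqref{eq:mass}. It follows that, with probability at least $C^{-1}L^{-2}$, some element of $\Pi$ crosses $\lambda_{k_2}$ between $s$ and $s+1/z$.

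By \eqref{eq:stuck}, this probability is also at most $\xi+(k_2-k_1)/k_2\le\xi+2L^{-3}$. Hence $\xi\ge L^{-3}$, and $d_a\ge L^{-C}$.
\end{proof}

\subsection{Exceedances at every threshold}

We next show that the deficit also controls exceedances that are too few to cause a rejection.

\begin{lemma}\label{lem:H}
For every admissible $k$ and every real $s$,
\[
\E_sH_{a,k}\le L^Cd_a\,e^{0.6z(s-z)_+}.
\]
\end{lemma}

\begin{proof}
By monotonicity in $s$, Lemma~\ref{lem:gauss}(ii) and Lemma~\ref{lem:margin}, it suffices to prove
\begin{equation}\label{eq:reverse}
\E_zH_{a,k}\le L^C\,\P_z(U\ge2).
\end{equation}
If some neighbor has $\rho_{ab}>1-1/L$, then $\P_z(U\ge2)\ge\P_z(Z_b\ge z)\ge\Psi(1)$, and \eqref{eq:reverse} is clear. So assume $\sigma_b\ge L^{-1/2}$ for all $b\in\cN$. We start from
\begin{equation}\label{eq:Hsplit}
H_{a,k}\le\one\{U\ge2\}+\frac1k\sum_{b\in\cN}\one\{Z_b\ge\lambda_k,\ U=1\}.
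\end{equation}
When $U=1$, we have $N_\cN(t)\le\Psi(t)/w$ for all $t>0$. Define the event
\[
\mathcal G=\{U\ge2,\text{ and }N_\cN(t)\le2\Psi(t)/w\text{ for all }t\in[1,z]\}.
\]

Fix $b\in\cN$, and condition further on the component $g'$ of $g$ orthogonal to $\theta_a$ and $\theta_b$. Every coordinate is then an affine function of $v=Z_b$, with slope at most $\sqrt L$ in magnitude. The density of $v$ is $\ell(v)\phi(v)$, where $(\log\ell)'(v)=\rho_{ab}(z-\rho_{ab}v)/\sigma_b^2$. In particular $\ell$ is increasing on $(-\infty,z]$.

Suppose that the set $\{v\ge\lambda_k:U=1\}$ is nonempty. Its supremum $v_*$ is at most $\lambda_2$, so $[v_*,v_*+L^{-2}]\subset[1,z]$. For $v\in(v_*,v_*+L^{-2}]$ we have $U\ge2$, while all coordinates are within $2L^{-3/2}$ of a configuration with $U=1$. Thus $\mathcal G$ holds for these $v$. It follows that
\begin{align*}
\frac1k\P_z(Z_b\ge\lambda_k,\ U=1\mid g')\le w\,\ell(v_*)
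&\le L^2\int_{v_*}^{v_*+L^{-2}}\frac{w}{\Psi(v)}\,\ell(v)\phi(v)\,dv\\
&\le L^2\,\E_z\Big[\one_{\mathcal G}\,\one\{1\le Z_b\le z\}\frac{w}{\Psi(Z_b)}\Bigm|g'\Big].
\end{align*}
The resulting inequality is trivial when the set is empty.

On $\mathcal G$, the $i$th largest of the neighbors lying in $[1,z]$ satisfies $w/\Psi(Z_b)\le2/i$. Hence the second term in \eqref{eq:Hsplit} has $\P_z$-expectation at most $2L^2(1+\log p)\P_z(\mathcal G)$. This proves \eqref{eq:reverse}.
\end{proof}

\section{Joint Exceedances}\label{sec:joint}

We now bound two kinds of atypical events in terms of $D+S$.

\subsection{Large counts}

\begin{lemma}\label{lem:large}
\textup{(i)} If $k$ is admissible and $n\ge L^3\max\{1,qk\}$, then $N=N_{\mathcal I}(\lambda_k)$ satisfies
\[
\E[N;\,N\ge n]\le M^Ck(1+k/n)(D+S)+w^{50}.
\]
\textup{(ii)} Let $k\ge1$, $kw\le q^{2/3}$ and $n\ge L^3\max\{1,M^{20}qk\}$. For every $a$ and every $s\in[1,10z]$, the count $N'=N_{\cF_a}(\lambda_k)$ satisfies
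\[
\E_s[N';\,N'\ge n]\le M^Ck(1+k/n)(D+S)+3w^{50}.
\]
\end{lemma}

\begin{proof}
(i) Put $t=\lambda_k$ and $r=\lceil L\rceil$. Call an ordered $r$-tuple of distinct indices \emph{tame} if all its pairwise correlations are at most $L^{-2}$. The sum of a tame tuple has variance at most $r(1+rL^{-2})$. The probability that all its members exceed $t$ is therefore at most
\[
\exp\Big(-\frac{rt^2}{2(1+rL^{-2})}\Big)\le\big(e^{1/2-t^2/2}\big)^r\le(Lkw)^r.
\]
So the expected number of tame tuples of exceeding indices is at most $(Lqk)^r$.

Let $Q$ be the number of ordered pairs of distinct exceeding indices with correlation above $L^{-2}$. Suppose that $N\ge n$ and $Q\le N^2/(4r^2)$. By a union bound, $r$ independent uniform draws from the exceeding indices form a tame tuple with probability at least $1/2$. There are then at least $n^r/2$ such tuples. By Markov's inequality this event has probability at most $2(Lqk/n)^r\le e^{-L}\le w^{100}$. It contributes at most $w^{50}$ to the expectation.

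On the rest of $\{N\ge n\}$ we have $N\le4r^2Q/N$. Write $Q=Q_1+Q_2$, where $Q_1$ counts pairs of neighbors. Since $N_{\cN_a}(t)\le N$,
\[
\frac{Q_1}N\le\sum_a\one\{Z_a\ge t\}\min\Big\{1,\frac{N_{\cN_a}(t)}n\Big\}\le2\Big(1+\frac kn\Big)\sum_a\one\{Z_a\ge t\}H_{a,k}.
\]
By Lemma~\ref{lem:H} and the bound $\int_t^\infty e^{0.6z(s-z)_+}\phi(s)\,ds\le Ckw$, the right side has mean at most $L^Ck(1+k/n)D$. There are at most $L^4S/w^2$ pairs with $L^{-2}<\rho_{ab}<\eta$. So \eqref{eq:pair} gives $\E Q_2/n\le L^6Mk^2S/n$. This proves (i).

(ii) The event $0\le Z_a\le1$ is independent of $Y$ and has probability greater than $1/3$. On it, $\rho_{ab}s+Y_b\le Z_b+10\eta z$ for all $b\in\cF_a$. Also $\lambda_k-10\eta z\ge\lambda_{M^{20}k}$. Now apply (i) with $M^{20}k$, which is admissible, in place of $k$.
\end{proof}

\subsection{A weak pair and a neighbor}

Suppose that two nearly uncorrelated statistics are large, and so is a neighbor of one of them. We need this to be much less likely than the exceedance of a statistic and its neighbor alone. It is not automatic, because the neighbor may be strongly correlated with both members of the pair.

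\begin{lemma}\label{lem:wedge}
For every admissible $k$ and all $s,v\in[\lambda_K,10z]$,
\[
\phi(s)\phi(v)\sum_{(a,j)\text{ \rm weak}}\E[H_{a,k}\mid Z_a=s,Z_j=v]\le T^{-0.1}(D+S)+w^{50}.
\]
\end{lemma}

\begin{proof}
For a weak pair, let $B(a,j)=\{b\in\cN_a:\rho_{ab}\ge\rho_{jb}\}$ and
\[
H^{aj}=1-\exp\big(-N_{B(a,j)}(\lambda_k)/k\big).
\]
Since $\cN_a\subset B(a,j)\cup B(j,a)$, we have $H_{a,k}\le H^{aj}+H^{ja}$. By the symmetry between $(a,s)$ and $(j,v)$, it suffices to prove half the stated bound with $H^{aj}$ in place of $H_{a,k}$.

Fix $a$ and $s$. Put $\tau=(\log T)/z$, so that $1/z\le\tau\le z/A$. Under $\P_s$, the regression coefficient of $Z_b$ on $Z_j$ is
\[
\frac{\rho_{jb}-\rho_{aj}\rho_{ab}}{1-\rho_{aj}^2}\le\frac{\rho_{ab}}{1-\eta}\le1.1\rho_{ab},\qquad b\in B(a,j).
\]
Lowering $Z_j$ by $u\in[\tau,1.1\tau]$, with the regression residuals fixed, therefore lowers each such $Z_b$ by at most $1.25\tau\rho_{ab}$. Raising $s$ by $1.25\tau$, with $Y$ fixed, makes up for this. Let $H^+$ be $H_{a,k}$ evaluated at the vector $(\rho_{ab}(s+1.25\tau)+Y_b)_b$. Then
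\[
\E_s[H^{aj}\mid Z_j=v]\le\E_s[H^+\mid Z_j=v-u].
\]
By \eqref{eq:sizes} and \eqref{eq:weakdensity},
\[
\phi(v)\le T^{-0.9}\phi(v-u)\le M^CT^{-0.9}f_j(v-u\mid s).
\]
Also $v-u\ge\lambda_K-1.1\tau\ge\lambda_{T^2}$. Averaging over $u$ and summing over $j$, we obtain
\begin{equation}\label{eq:lowered}
\phi(v)\sum_{j:\,(a,j)\text{ weak}}\E_s[H^{aj}\mid Z_j=v]\le M^CT^{-0.9}\,\E_s\big[H^+N_{\cF_a}(\lambda_{T^2})\big].
\end{equation}

Split the last expectation according to whether the count is below $L^3$. By Lemma~\ref{lem:H} at $s+1.25\tau$, and Lemma~\ref{lem:large}(ii) with $k=T^2$ and $n=L^3$, it is at most
\[
L^CT^{0.75}e^{0.6z(s-z)_+}d_a+M^CT^4(D+S)+3w^{50}.
\]
Multiply \eqref{eq:lowered} by $\phi(s)$, use $\phi(s)e^{0.6z(s-z)_+}\le\phi(\lambda_K)\le LKw$, and sum over $a$. The result is at most
\[
M^CT^{-0.15}D+qT^C(D+S+w^{50}),
\]
which is less than half the stated bound.
\end{proof}

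\section{Proofs of the Three Lemmas}\label{sec:key}

\subsection{Proof of Lemma \ref{lem:split}}

Put $\varepsilon=K^{-1/2}$, and let $\mathcal K$ be the set of numbers $2^iK$, $i\ge0$, that are at most $\max\{K,2p\}$. Then $|\mathcal K|\le L$. Define the mixed event
\[
\mathcal M_a=\Big\{Z_a\ge\lambda_K,\ \ N_{\cF_a}(\lambda_K)\ge1,\ \ \max_{k\in\mathcal K}H_{a,k}\ge\frac1{2K}\Big\}.
\]
We first check that $\sum_a\P(\mathcal M_a)$ is negligible. This sum is at most
\[
\sum_{(a,j)\text{ opposed}}\P(Z_a,Z_j\ge\lambda_K)+2K\sum_{k\in\mathcal K}\ \sum_{(a,j)\text{ weak}}\E[H_{a,k};\ Z_a,Z_j\ge\lambda_K].
\]
By \eqref{eq:pair}, the first term is at most $K^CM^{-0.9}S$. In the second, values above $10z$ contribute at most $w^{47}$. The remaining values contribute at most $M^C(T^{-0.1}(D+S)+w^{50})$, by \eqref{eq:weakdensity} and Lemma~\ref{lem:wedge}. All these terms are negligible.

By \eqref{eq:loo}, we must show that $w\sum_a\E\,\Gamma_a\le C\mathcal E$, where, with $s=Z_a$,
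\[
\Gamma_a=G(R_a,s)-G(U_a,s)-G(V_a,s)+G(1,s).
\]
Since $\Gamma_a\le2/w$, the events $Z_a>10z$ contribute at most $w^{48}$. Assume $s\le10z$ and drop the subscript from $R_a,U_a,V_a$. When $R>K$, let $k\in\mathcal K$ satisfy $R\le k<2R$.

\medskip\noindent\emph{Case 1: $R\le K$.} If no neighbor exceeds $\lambda_K$, then $U=1$ and $R=V$. If no far index exceeds $\lambda_K$, then $V=1$ and $R=U$. In both situations $\Gamma_a=0$, as it is when $s<\lambda_K$. Hence $\Gamma_a\le(2/w)\one_{\mathcal M_a}$, and the contribution is negligible.

\medskip\noindent\emph{Case 2: $R>K$ and $N_{\cF_a}(\lambda_R)>\varepsilon R$.} Here $N_{\cF_a}(\lambda_k)\ge\varepsilon k/2$ and $\Gamma_a\le2G(k,s)+G(1,s)$. For each fixed $k\in\mathcal K$, Lemma~\ref{lem:large}(ii) with $n=\varepsilon k/2$ gives
\[
\P_s\big(N_{\cF_a}(\lambda_k)\ge\varepsilon k/2\big)\le M^C(D+S)+w^{50},\qquad1\le s\le10z.
\]
Both $G(k,\cdot)\phi$ and $G(1,\cdot)\phi$ are probability densities supported in $[1,\infty)$. Summing over $k$ and $a$, the contribution is at most $3qL(M^C(D+S)+w^{50})$, which is negligible.

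\medskip\noindent\emph{Case 3: $R>K$ and $N_{\cF_a}(\lambda_R)\le\varepsilon R$.} Put $k'=\lceil(1-\varepsilon)R\rceil\ge2$. Then $N_{\cN_a}(\lambda_R)\ge k'-1\ge R/2$. In particular $H_{a,k}\ge1/8$, so $G(1,s)-G(V,s)\le w^{-1}\one_{\mathcal M_a}$. It remains to bound $G(R,s)-G(U,s)$.

Fix $Y$ and regard $U=U(s)$ as a nondecreasing function of $s$. The set $\{s:s\ge\lambda_{U(s)}\}$ is a half-line with left endpoint $s_0\le z$. For $s>s_0$ we have $G(R,s)\le G(U,s)$, because $R\ge U$. So we need only consider $s\le s_0$ with $s\ge\lambda_R$.

Let $\Delta=2\varepsilon/\eta$, so that $2\varepsilon\le\Delta\le1/z$. Raising $s$ by $\Delta$ raises every neighbor by at least $2\varepsilon$, and $\lambda_{k'}\le\lambda_R+2\varepsilon$. Therefore $U(s+\Delta)\ge k'$ and $s+\Delta\ge\lambda_{k'}$. It follows that
\[
s\in[s_0-\Delta,s_0]\qquad\text{and}\qquad U(z+1/z)\ge2.
\]
For these $s$ we have $G(R,s)\phi(s)\le\phi(s)/\Psi(s)\le z+1$. Integrate over $s$ and then over $Y$. By Lemma~\ref{lem:margin}, the contribution to $\E\,\Gamma_a$ is at most
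\[
(z+1)\Delta\,\P_{z+1/z}(U\ge2)\le L^CK^{-1/2}d_a.
\]
After multiplication by $w$ and summation over $a$, this is negligible. \qed

\subsection{Proof of Lemma \ref{lem:far}}

Fix $a$, and let $h_k(s)=\P_s(V_a\ge k)$ for $2\le k\le K\wedge p$. The event $\{V_a\ge k\}$ is increasing in the far coordinates. It depends on them only through their positions relative to the thresholds $\lambda_l$, $k\le l\le K\wedge p$. Say that $j\in\cF_a$ is \emph{pivotal} at $l$ if, with the other coordinates fixed, the event holds for $Z_j=\lambda_l$ and fails for $Z_j$ just below $\lambda_l$. Let $\pi_{jkl}(s)$ be the probability of this given $Z_a=s$ and $Z_j=\lambda_l$.

For fixed $Y$, the indicator of $\{V_a\ge k\}$ is a step function of $s$. It can jump only at the points $(\lambda_l-Y_j)/\rho_{aj}$ with $\rho_{aj}\ne0$. These points are almost surely distinct, since $\Sigma$ is nonsingular. Each has density $|\rho_{aj}|f_j(\lambda_l\mid s)$. The jump there equals the sign of $\rho_{aj}$ if $j$ is pivotal at $l$, and is zero otherwise. So \eqref{eq:parts} becomes
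\begin{equation}\label{eq:flux}
D'=\sum_a\sum_{j\in\cF_a}\ \sum_{2\le k\le l\le K\wedge p}\ \int_{\lambda_K}^\infty w\omega_k(s)\,\rho_{aj}\,f_j(\lambda_l\mid s)\,\pi_{jkl}(s)\,ds.
\end{equation}
By \eqref{eq:omega}, $w\omega_k(s)\le\Psi(s)\le\phi(s)$ on this range. Also $f_j(\lambda_l\mid s)\le1$, so the part with $s>10z$ is negligible in absolute value. For an opposed pair,
\[
f_j(\lambda_l\mid s)\le\phi(\lambda_l+\eta s)\le M^{-0.9}\phi(\lambda_K).
\]
Hence opposed pairs contribute at most $K^CM^{-0.9}S$ in absolute value, which is negligible too.

It remains to treat weak pairs and $s\in[\lambda_K,10z]$. Here we use that the tests are two-sided. For $\rho=\rho_{aj}\in(0,\eta)$, group the term $j$ with the term $-j$. Write $f^\pm=f_j(\pm\lambda_l\mid s)$ and $\pi^\pm=\pi_{\pm j,k,l}(s)$. The two terms in \eqref{eq:flux} add up to $w\omega_k(s)$ times
\begin{equation}\label{eq:two}
\rho(f^+-f^-)\pi^++\rho f^-(\pi^+-\pi^-).
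\end{equation}
We have
\begin{equation}\label{eq:ratio}
f^-\le\phi(\lambda_l),\qquad f^-/f^+=e^{-2\rho s\lambda_l/(1-\rho^2)}\le1-\rho .
\end{equation}
Thus the first term of \eqref{eq:two} is nonnegative.

\subsubsection{The second term is negligible}

Couple the two conditional laws by setting $Z_b^\pm=\mu_bs\pm\nu_b\lambda_l+\xi_b$, where $\xi_b$ is the residual of $Z_b$ on $(Z_a,Z_j)$ and
\[
\mu_b=\frac{\rho_{ab}-\rho\rho_{jb}}{1-\rho^2},\qquad \nu_b=\frac{\rho_{jb}-\rho\rho_{ab}}{1-\rho^2}.
\]
Pivotality of $j$ and of $-j$ are the same condition on the coordinates $b\in\cF_a\setminus\{\pm j\}$, applied to $Z^+$ and to $Z^-$ respectively. So $|\pi^+-\pi^-|$ is at most the probability that one of the thresholds separates $Z_b^+$ from $Z_b^-$ for some such $b$.

For these $b$ we have $\mu_b\le3\eta$. If $\rho_{jb}<\eta$, then also $\nu_b\le3\eta$, so $Z_b^+$ has mean at most $33\eta z$ and variance at most one. Since $\phi(\lambda_K-40\eta z)\le M^Cw$, in this case
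\begin{equation}\label{eq:third}
\P(Z_b^+\ge\lambda_K)\le M^Cw,\quad\text{and $Z_b^+$ has density at most $M^Cw$ on }[\lambda_K-6\eta z,\infty).
\end{equation}
The same holds for $Z_b^-$ if $\rho_{jb}>-\eta$.

Let $r^\pm$ be the probability that $Z_b^\pm\ge\lambda_K$ for some $b\in\cN_{\pm j}$. Outside these two events, an index with $|\rho_{jb}|\ge\eta$ is separated with probability at most $M^Cw\le M^CLw|\rho_{jb}|$, by \eqref{eq:third}. An index with $|\rho_{jb}|<\eta$ has
\[
|Z_b^+-Z_b^-|\le3z(|\rho_{jb}|+\rho)\le6\eta z.
\]
There are at most $K$ thresholds, so \eqref{eq:third} shows that it is separated with probability at most $M^Cw(|\rho_{jb}|+\rho)$. Therefore
\begin{equation}\label{eq:flip}
|\pi^+-\pi^-|\le r^++r^-+M^Cw\sum_{b\in\mathcal I_j}(|\rho_{jb}|+\rho).
\end{equation}

Now $r^\pm\le2K\,\E[H_{\pm j,K}\mid Z_{\pm j}=\lambda_l,Z_a=s]$. Lemma~\ref{lem:wedge}, applied to the pairs $(\pm j,a)$, gives
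\begin{equation}\label{eq:r}
\phi(s)\phi(\lambda_l)\sum_{a,j}(r^++r^-)\le2K\big(T^{-0.1}(D+S)+w^{50}\big).
\end{equation}
This remains negligible after summation over $k,l$ and integration over $s$. By the inequality $2|xy|\le x^2+y^2$, the last term of \eqref{eq:flip} contributes at most
\[
M^Cw^3\sum_j\sum_{a,b\in\mathcal I_j}|\rho_{aj}|\big(|\rho_{jb}|+|\rho_{aj}|\big)\le M^CqS,
\]
which is also negligible.

\subsubsection{The first term gives the deficit}

We keep only $k=l=2$ and $s\in[z,z+1/z]$. There $w\omega_2(s)=\Psi(s)/2\ge w/C$. Since $0\le\lambda_2-\rho s\le(1-\rho)\lambda_2$, we have $f^+\ge\phi(\lambda_2)$. So $f^+-f^-\ge\rho\,\phi(\lambda_2)$ by \eqref{eq:ratio}.

The index $j$ is pivotal if no other far index exceeds $\lambda_K$. By \eqref{eq:third},
\[
\pi^+\ge1-r^+-M^Cq\ge\tfrac12-r^+.
\]
The contribution of $r^+$ is negligible by \eqref{eq:r}. As $\phi(\lambda_2)\ge wz$, the contribution of $\frac12$ is at least $w^2\rho^2/C$ for each pair. Summing over the pairs gives $S_0/C$. \qed

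\subsection{Proof of Lemma \ref{lem:count}}

The map $b\mapsto-b$ matches opposed pairs with pairs of neighbors. Hence $S\le S_0+2w^2\sum_a|\cN_a|$. Unconditionally,
\[
w|\cN_a|=\E N_{\cN_a}(z)\le2L^3\,\E H_{a,1}+\E\big[N_{\mathcal I}(z);\,N_{\mathcal I}(z)\ge L^3\big].
\]
Lemma~\ref{lem:H} gives $\E H_{a,1}\le L^Cd_a$. Lemma~\ref{lem:large}(i) bounds the last term by $M^C(D+S)+w^{50}$. Multiplying by $w$ and summing over $a$ proves the lemma. \qed

\section{Discussion}\label{sec:disc}

We have shown that, at small levels, the BHq critical values give exact control under the global null for exponentially many Gaussian tests with an almost unrestricted pattern of correlations. This is not the full Simes conjecture, and three gaps remain.

First, we have not computed $c$ or $q_0$. The proof loses large powers of $L$, and it says nothing at a conventional level such as $0.05$.

Second, the dimension is limited. The errors caused by far indices are bounded by a small power of $q$ times a power of $\log p$, relative to $D+S$. A dimension-free theorem would need these estimates without the logarithms. It may be possible to combine them with the convexity argument of \cite{Wei}.

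Third, isolated clumps of near-duplicates are excluded. Independent blocks of identical tests attain equality in \eqref{eq:simes}, so both Lemma~\ref{lem:margin} and the strict deficit in Theorem~\ref{thm:main} fail for them. Some hypothesis such as \eqref{eq:spread} is therefore necessary for the theorem as stated, although we expect it to be unnecessary for \eqref{eq:simes}. Removing it appears to require a version of Lemma~\ref{lem:far} for tests with very unequal weights.

\appendix
\section{Proofs of Intermediate Results}

\subsection{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

Let $y$ be the component of $g$ orthogonal to $\theta_a$. Then $Y_b=\sigma_b\langle u_b,y\rangle$ for unit vectors $u_b$.

(i) The Gaussian isoperimetric inequality \cite{Borell,ST} states that the $r$-neighborhood of a set of standard Gaussian measure $\Phi(x)$ has measure at least $\Phi(x+r)$. Moving $y$ by at most $r=\eta/z$ lowers each $Z_b$ by at most $r$. Raising $s$ by $1/z$ raises each neighbor by at least $r$. Hence $\pi(s)=\Phi(x)$ implies $\pi(s+1/z)\ge\Phi(x+r)$. For $r\le1$,
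\[
\Phi(x+r)-\Phi(x)\ge C^{-1}r\min\{\Phi(x),\Psi(x)\}.
\]
Since $r\ge L^{-3/2}$, the claim follows.

(ii) Condition on a $k$-sample $\Pi$ of $\cN$. It suffices to prove the bound for $\pi(s)=\P_s(N_\Pi(\lambda_k)\ge1)$, with $\Pi$ nonempty. This is the Gaussian measure of the complement of the polyhedron
\[
\{y:\langle u_b,y\rangle\le t_b\text{ for all }b\in\Pi\},\qquad t_b=\frac{\lambda_k-\rho_{ab}s}{\sigma_b}.
\]
For $s\ge z$ we have $t_b\le z(1-\rho_{ab})/\sigma_b\le z\sigma_b$. If some $b\in\Pi$ has $\sigma_b\le10/z$, then $\pi(z)\ge\Psi(10)$ and the bound is trivial.

Otherwise we follow Nazarov \cite{Nazarov}; see \cite{CCK} for a detailed account. Let $\gamma_b$ be the Gaussian surface measure of the facet with normal $u_b$. The prism obtained by moving this facet outward along $u_b$ has Gaussian measure $\gamma_b\Psi(t_b)/\phi(t_b)$. These prisms lie outside the polyhedron. They have disjoint interiors, because the nearest point of a convex set is unique. Therefore
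\[
\pi'(s)=\sum_{b\in\Pi}\frac{\rho_{ab}}{\sigma_b}\gamma_b\le\pi(s)\max_{b\in\Pi}\frac{\rho_{ab}}{\sigma_b}\big((t_b)_++1\big)\le\pi(s)\max_{b\in\Pi}\Big(\frac{z\rho_{ab}}{1+\rho_{ab}}+\frac z{10}\Big)\le0.6z\,\pi(s).
\]
Integrating from $z$ to $s$ completes the proof. \qed

\subsection{Proof of the expansion \eqref{eq:taylor}}\label{app:taylor}

Put $E=\Sigma-I\ne0$, and consider the covariance matrices $I+tE/\|E\|_F$ for $0\le t\le1/2$. The first three $t$-derivatives of the Gaussian log-density at $x$ are bounded by $C(p+\|x\|^2)$. Hence the third derivative of the probability of any fixed event is bounded by $Cp^3$.

The function $\FDR$ is invariant under permutations and sign changes of the coordinates. Sign changes remove all linear terms from its Taylor polynomial at $I$, and all quadratic terms other than the squares $E_{ij}^2$. Permutations make the coefficients of these squares equal. Since $\FDR(I)=q$ and $S=4w^2\|E\|_F^2$, there is a number $\kappa=\kappa(p,q)$ such that
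\[
|q-\FDR(\Sigma)-\kappa S|\le Cp^3\|E\|_F^3.
\]
When $\|E\|_F\le w^{10}$, the right side is at most $Cw^5S$, because $p\le1/w$. \qed

\end{document}
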